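\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\ii{\mathrm i}
\newcommand\Pick{\mathcal P}
\newcommand\hP{\widehat{\mathcal P}}
\newcommand\hPi{\widehat\Pi}
\newcommand\F{\mathcal F}
\newcommand\Rel{\mathcal R}
\newcommand\eps{\varepsilon}
\newcommand\Prob{\partial CF\mathcal P(X)}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Res{Res}
\let\phi\varphi

\begin{document}
\title[The boundary Carath\'eodory-Fej\'er problem on countable sets]
{The boundary Carath\'eodory-Fej\'er problem on an arbitrary countable set}
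\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when there is a function in the Pick class with prescribed nontangential expansions at the points of a countable subset of $\R$, and when it is unique. The expansions may be finite or infinite, their coefficients are complex, and the set is arbitrary; it may be dense. The criterion comes from continuing the reduction of Julia and Nevanlinna through the countable ordinals. For real data it can be expressed by Pick matrices alone.
\end{abstract}
\keywords{Pick class, boundary interpolation, asymptotic expansion, Julia reduction, Pick matrix.}
\maketitle

\section{Introduction}

The {\em boundary Carath\'eodory-Fej\'er problem}, which goes back to Nevanlinna \cite{Nev}, asks which expansions about a real point can belong to a function in the {\em Pick class} $\Pick$, that is, to an analytic function with non-negative imaginary part on $\Pi=\{z:\im z>0\}$. For one node and finitely many complex coefficients, Agler, Lykova and Young \cite[Theorem 1.2]{ALY} settled existence and uniqueness by means of Hankel matrices. Here we allow infinitely many coefficients and infinitely many nodes, and the nodes may accumulate at one another in any manner. For instance, every rational number may be a node.

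One cannot then expect analyticity at the nodes, so limits are taken nontangentially. Put
\[
\Gamma_K(x)=\{z\in\Pi: |z-x|\le\min(1,K\im z)\}.
\]
Limits and the symbols $o$, $O$ at $x\in\R$ refer to approach within each $\Gamma_K(x)$, $K=2,3,\dots$.

\medskip
\noindent{\bf Problem $\Prob$.} {\em Let $X\subset\R$ be non-empty and finite or countable. For each $x\in X$ let an order $n_x\in\{0,1,\dots,\infty\}$ and complex numbers $a_x^k$, $-1\le k\le n_x$, be given, and write
\[
F_{x,n}(z)=\sum_{k=-1}^n a_x^k(z-x)^k .
\]
Find $f\in\Pick$ such that, for all $x\in X$ and all finite $n$ with $0\le n\le n_x$,}
\begin{equation}\label{cond}
f(z)=F_{x,n}(z)+o(|z-x|^n)\qquad(z\to x).
\end{equation}

The conditions $a_x^{-1}\le0$ and $\im a_x^0\ge0$ are necessary, and we assume them throughout. The problem is {\em determinate} if it has precisely one solution.

Our criterion requires three definitions. Let $\hPi$ be the closure of $\Pi$ in the Riemann sphere. Let $\hP$ be $\Pick$ together with the constant $\infty$; it is compact and metrizable under locally uniform spherical convergence.

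\begin{definition}
A {\em family} is a map $T:\Pi\times\hPi\to\hPi$ of the form
\[
T(z,w)=\frac{t_{11}(z)w+t_{12}(z)}{t_{21}(z)w+t_{22}(z)},
\]
where the $t_{ij}$ are analytic on $\Pi$ and, for each $z$, the numerator and denominator (read homogeneously at $w=\infty$) have no common zero in $\hPi$. We write $T[\phi](z)=T(z,\phi(z))$ and $\F(T)=\{T[\phi]:\phi\in\hP\}$. The family is {\em degenerate} if $T$ does not depend on $w$.
\end{definition}

\begin{definition}\label{defred}
For a nondegenerate family $T$, a node $x$ and an automorphism $R$ of $\Pi$, put
\[
\kappa=\sup_{n,K,\eps}\ \limsup_{\Gamma_K(x)\ni z\to x}|z-x|\,
\inf\big\{|w|: |T(z,R(w))-F_{x,n}(z)|\le\eps|z-x|^n\big\}.
\]
Here $0\le n\le n_x$ is finite, $\eps>0$, $w\in\hPi$ and $\inf\emptyset=\infty$. The node is {\em reducing} if $\kappa>0$ for some $R$. The corresponding {\em reduction} of $T$ is
\[
T'(z,w)=T\Big(z,R\Big(w+\frac{\kappa}{x-z}\Big)\Big),
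\]
which is read as the degenerate family $T(z,R(\infty))$ when $\kappa=\infty$.
\end{definition}

Start from $T_0(z,w)=w$. If $T_\alpha$ is nondegenerate and has a reducing node, let $T_{\alpha+1}$ be any reduction of it. At a limit ordinal $\lambda$ choose $T_\lambda$ with $\F(T_\lambda)=\bigcap_{\alpha<\lambda}\F(T_\alpha)$. We shall see that this is possible, and that the process stops at a countable ordinal. The family at which it stops is called {\em terminal}.

\begin{definition}
The {\em defects} of a family $T$ at a node $x$ are the numbers
\[
\Delta(x,n,K)=\lim_{r\downarrow0}\ \sup_Z\ \inf_{w}\ \max_{z\in Z}
\frac{|T(z,w_z)-F_{x,n}(z)|}{|z-x|^n},
\]
for finite $n$ with $0\le n\le n_x$. Here $Z$ runs over the finite subsets of $\Gamma_K(x)$ within distance $r$ of $x$, and $w\in\C^Z$ over the vectors for which $[(w_z-\bar w_\zeta)/(z-\bar\zeta)]_{z,\zeta\in Z}\ge0$.
\end{definition}

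A defect involves just one node, one order and one cone, and is a limit of quantities given by ordinary finite Pick matrices.

\begin{theorem}\label{main}
Let $T$ be any terminal family for Problem $\Prob$.

{\rm(1)} The problem is solvable if and only if all the defects of $T$ are zero.

{\rm(2)} If it is solvable, the closure of its set of solutions is $\F(T)$. In particular, it is then determinate if and only if $T$ is degenerate.
\end{theorem}

For one node and finite order the recursion is the one used in \cite{ALY}, and Theorem \ref{main} is equivalent to the main theorem of that paper; see Remark \ref{onenode}.

For real data the recursion can be dispensed with. Let $m_x$ be the integer part of $\frac12(n_x+1)$, or $\infty$ if $n_x=\infty$. Call the data {\em almost real} if $a_x^{-1}=0$ and $a^k_x\in\R$ for all $x$ and all $k<2m_x$. Thus only the last coefficient of an expansion of even order may be non-real.

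For such data, a finite set $Z\subset\Pi$ and $w\in\C^Z$, let $F$ denote the prescribed series at each $x\in X$, the constant $w_z$ at $z\in Z$, and $\bar w_z$ at $\bar z$. The {\em Pick matrix} $P(Z,w)$ is the matrix of the Hermitian form
\[
(p,q)\mapsto\sum\Res\, F(t)\,p(t)\,\overline{q(\bar t)}
\]
in the basis $(t-x)^{-j}$ ($x\in X$, $1\le j\le m_x$), $(t-z)^{-1}$ ($z\in Z$). Its diagonal block at $x$ is the Hankel matrix $H_{m_x}(a_x)=[a_x^{i+j-1}]$. We write $P$ when $Z$ is empty. An infinite matrix is positive ($\ge0$) if all its finite principal submatrices are.

\begin{theorem}\label{real}
Problem $\Prob$ with almost real data is solvable if and only if

{\rm(1)} $P\ge0$, and

{\rm(2)} for every node $x$ with $n_x<\infty$, every $K$ and every $\eps>0$ there is $r>0$ such that each finite $Z\subset\Gamma_K(x)$ within distance $r$ of $x$ admits $w\in\C^Z$ with
\[
P(Z,w)\ge0,\qquad |w_z-F_{x,n_x}(z)|\le\eps|z-x|^{n_x}\quad(z\in Z).
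\]
When $n_x$ is odd it suffices to test the sets $Z=\{x+\ii y\}$. A solvable problem is determinate if and only if, for each $z\in\Pi$, only one number $w$ satisfies $P(\{z\},w)\ge0$.
\end{theorem}

This theorem becomes false if one more coefficient is allowed at a single node (Example \ref{sharp}).

The nontangential problem with one node was solved by Bolotnikov \cite{Bol}; see also \cite{ALY2,BZ}. Bolotnikov, Elin and Shoikhet \cite{BES} solved it for finitely many nodes, and theirs is the closest earlier result that we know in the literature. The introduction of \cite{Bol} asks for necessary and sufficient conditions when there are countably many nodes and some expansions are infinite. Theorem \ref{main} answers that question, after a Cayley transform. When only values are prescribed on a countable set there is no obstruction, by a theorem of Belna, Colwell and Piranian \cite{BCP}; see also \cite{Nic,CGP}.

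Section \ref{fam} justifies the recursion. Section \ref{free} shows that functions given separately at countably many points can be combined into one, provided that they have no angular derivatives there. Section \ref{local} passes from approximate to exact solutions at one node. Theorems \ref{main} and \ref{real} are proved in Sections \ref{crit} and \ref{relax}, and Section \ref{concl} compares the method with others. The imaginary unit is $\ii$, while $i$ is an index, and $\Gamma_K$ stands for $\Gamma_K(0)$.

\section{Families and their reduction}\label{fam}

Every $\phi\in\Pick$ has a Nevanlinna representation
\[
\phi(z)=b+cz+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\,d\mu(t),\qquad b\in\R,\ c\ge0,\ \mu\ge0 .
\]
We call $\mu$ the measure of $\phi$. It satisfies
\begin{equation}\label{atom}
\lim_{z\to x}(x-z)\phi(z)=\mu(\{x\}).
\end{equation}
For a real measure $\nu$ of compact support put $\hat\nu(z)=\int(t-z)^{-1}d\nu(t)$. Then $\phi+\hat\nu\in\Pick$ whenever $\mu+\nu\ge0$.

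We shall use the weights
\[
\omega_j(\rho)=\min(\rho^{j-1},\rho^{j+1}),
\]
which satisfy $\omega_j(\rho\rho')\ge\omega_j(\rho)\omega_j(\rho')$. By the Schwarz-Pick lemma there is $c_K>0$ such that every analytic $\Phi:\Pi\to\Pi$ satisfies
\begin{equation}\label{SP}
|\Phi(z)|\ge c_K\,\omega_0(|z/\zeta|)\,|\Phi(\zeta)|\qquad(z,\zeta\in\Gamma_K),
\end{equation}
and likewise with $\im\Phi$ in place of $|\Phi|$. In particular $\im\Phi(z)/|z|$ is bounded away from zero on $\Gamma_K$.

A family $T$ has the normal form
\begin{equation}\label{normal}
s(z,w):=-\frac1{T(z,w)+\ii}=A(z)-\frac{B(z)}{w+D(z)},
\end{equation}
with $A,B,D$ analytic and $\im D>0$, because the denominator of $s$ has no zero in $\hPi$. The values of $s$ lie in a disc of diameter $1$ that contains $0$, and $s(z,\hPi)$ is a disc of diameter $|B|/\im D$. Hence $|A|\le1$ and $|B|\le\im D$. For $\phi,\psi\in\Pick$ it follows that
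\begin{equation}\label{diff}
|s[\phi]-s[\psi]|=\frac{|B|\,|\phi-\psi|}{|\phi+D|\,|\psi+D|}\le\frac{|\phi-\psi|}{\im D}.
\end{equation}
The map $\phi\mapsto T[\phi]$ is continuous from $\hP$ to $\hP$, so $\F(T)$ is compact. If $T$ is nondegenerate, that is, if $B\not\equiv0$, this map is injective.

\begin{lemma}\label{limit}
If $\F(T_1)\supset\F(T_2)\supset\cdots$, then $\bigcap_k\F(T_k)=\F(T)$ for some family $T$.
\end{lemma}
\begin{proof}
After real affine changes of $w$ we may assume that $D_k(\ii)=\ii$. Along a subsequence, $A_k,B_k,D_k$ converge locally uniformly to $A,B,D$ with $\im D>0$. These define a family $T$, and $T_k[\phi_k]\to T[\phi]$ whenever $\phi_k\to\phi$. Taking $\phi_k=\phi$ shows that $\F(T)$ lies in the intersection. Conversely, if $f=T_k[\phi_k]$ for all $k$, then $f=T[\phi]$ for a cluster point $\phi$ of $(\phi_k)$.
\end{proof}

\begin{proposition}\label{stops}
The recursion stops at a countable ordinal, and every solution of Problem $\Prob$ belongs to every $\F(T_\alpha)$.
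\end{proposition}
\begin{proof}
Lemma \ref{limit}, applied along a cofinal sequence, supplies $T_\lambda$ at each countable limit ordinal. A reduction of $T$ removes $T[R(\ii)]$ from $\F(T)$. Thus the compact sets $\F(T_\alpha)$ decrease strictly. At each step some member of a fixed countable base of $\hP$ ceases to meet them, so there are only countably many steps.

Suppose that $f=T[R\circ\phi]$ is a solution. For $z\in\Gamma_K(x)$ near $x$, the value $w=\phi(z)$ competes in the infimum of Definition \ref{defred}. By \eqref{atom}, either $\phi=\infty$ or the measure of $\phi$ has mass at least $\kappa$ at $x$. In both cases $f\in\F(T')$. Transfinite induction completes the proof.
\end{proof}

\begin{lemma}\label{defect}
For every family $T$,
\[
\Delta(x,n,K)=\inf_{\phi\in\hP}\ \limsup_{\Gamma_K(x)\ni z\to x}\frac{|T[\phi](z)-F_{x,n}(z)|}{|z-x|^n}.
\]
\end{lemma}
\begin{proof}
By Pick's theorem and the density of $\Pick$ in $\hP$, the infimum over $w$ is a minimum over $\phi\in\hP$. By the finite intersection property, this minimum commutes with the supremum over $Z$. The limit in $r$ is an infimum, so it commutes with the infimum over $\phi$.
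\end{proof}

\section{Interpolation at free points}\label{free}

\begin{definition}
A function $\phi\in\hP$ is {\em free} at $x\in\R$ if there is no automorphism $R$ of $\Pi$ such that $R\circ\phi=O(z-x)$.
\end{definition}

This means that Carath\'eodory's condition for an angular derivative fails, whether the boundary value is finite or infinite. A function $\phi\in\Pick$ satisfies $1/\phi=O(z-x)$ exactly when $\mu(\{x\})>0$. It satisfies $\phi-a=O(z-x)$ for some real $a$ exactly when $(t-x)^{-2}$ is $\mu$-integrable. Hence $\phi$ is free at $x$ if and only if
\begin{equation}\label{freemu}
\phi\in\Pick,\qquad \mu(\{x\})=0,\qquad \int_{|t-x|<1}\frac{d\mu(t)}{(t-x)^2}=\infty .
\end{equation}
Freeness is preserved by automorphisms of $\Pi$, and by perturbations within $\Pick$ that are $O(z-x)$.

We call a function {\em real analytic at $x$} if it extends analytically to a neighbourhood of $x$ with real Taylor coefficients. A {\em real $N$-jet} on a finite set $E\subset\R$ assigns real Taylor coefficients of orders $0,\dots,N-1$ to each point of $E$.

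\begin{lemma}\label{small}
Let $\phi$, with measure $\mu$, be free at some point of a finite set $E$, and let $N\ge1$. There are a compact set $I\subset\R\setminus E$ and a linear map $q\mapsto h_q$, from real $N$-jets on $E$ to real continuous functions on $I$, such that
\[
\Lambda q(z):=\int_I\frac{h_q(t)\,d\mu(t)}{t-z}
\]
has the jet $q$. In particular $\phi+\Lambda q\in\Pick$ for all small $q$.
\end{lemma}
\begin{proof}
By \eqref{freemu}, $\mu$ has infinite support. Choose $I$ so that $\mu|_I$ has at least $N|E|$ points in its support. A non-trivial combination of the functions $(t-x)^{-l-1}$, $x\in E$, $0\le l<N$, has fewer zeros than this. Their Gram matrix in $L^2(\mu|_I)$ is therefore invertible. The Taylor coefficients of $\Lambda q$ are the inner products of $h_q$ with these functions, so we may take $h_q$ in their span.
\end{proof}

At a free point even a large change in a coefficient can be made by a small perturbation.

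\begin{lemma}\label{large}
Let $\phi$ be free at a point $x$ of a finite set $E$, and let $c\in\R$ and $0\le l<N$. There are functions $v_k$, real analytic at each point of $E$, such that $\phi+v_k\in\Pick$ and

{\rm(1)} $v_k\to0$ locally uniformly on $\Pi$ and uniformly near $E\setminus\{x\}$, and $v_k$ vanishes to order $N$ on $E\setminus\{x\}$;

{\rm(2)} $v_k(z)=c(z-x)^l+O((z-x)^{l+1})$;

{\rm(3)} for each $K$, $\limsup_{k}\sup_{\Gamma_K(x)}|v_k(z)|/|z-x|^l\le K|c|$.
\end{lemma}
\begin{proof}
Let $x=0$. We choose probability measures $\pi_k$, compactly supported in $\{0<|t|<1/k\}$, such that $\nu_k:=ct^{l+1}\pi_k\ge-\mu$. If $l=0$, take a point mass with $ct\ge0$. If $l\ge1$, use \eqref{freemu} to find a compact set on which $t^{-2}\mu$ has mass greater than $|c|$, and normalize its restriction to that set. Then
\[
\hat\nu_k(z)=p_k(z)+cz^l\int\frac t{t-z}\,d\pi_k(t),\qquad
p_k(z)=c\sum_{j<l}z^j\int t^{l-j}d\pi_k(t).
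\]
Let $q_k$ be the jet of $p_k$ at $0$ and of $\hat\nu_k$ at the other points of $E$. Since $p_k\to0$ and $\|\nu_k\|\to0$, we have $q_k\to0$. Put $v_k=\hat\nu_k-\Lambda q_k$. For large $k$ the support of $\nu_k$ misses $I$, and $\phi+v_k\in\Pick$. Properties (1) and (2) are clear. Property (3) holds because $|t/(t-z)|\le K$ and $(p_k-\Lambda q_k)/z^N\to0$ uniformly on $\Gamma_K$.
\end{proof}

\begin{theorem}\label{glue}
For each $x$ in a countable set $X$ let $\psi_x$ be free at $x$. The functions $\phi\in\Pick$ such that
\[
\phi-\psi_x=o(|z-x|^n)\qquad\text{for all }x\in X\text{ and all }n
\]
are dense in $\hP$.
\end{theorem}
\begin{proof}
Visit the nodes in a sequence in which each occurs infinitely often. Starting from any $\phi_0\in\Pick$, we construct $\phi_k\in\Pick$ with the following property. If $y$ has been visited $l_k(y)+1\ge1$ times in the first $k$ steps, then $\phi_k-\psi_y$ is real analytic at $y$ and is $O((z-y)^{l_k(y)})$. The two functions then have the same measure near $y$, so $\phi_k$ is free at $y$.

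Let $x$ be the node visited at step $k$, let $E$ consist of $x$ and the earlier nodes, and take $N=k$. If $x$ has been visited before, use Lemma \ref{large} to cancel the coefficient of order $l_{k-1}(x)$ of $\phi_{k-1}-\psi_x$.

If $x$ is new, let $\mu$ and $\mu_x$ be the measures of $\phi_{k-1}$ and $\psi_x$, and put
\[
\nu_r=(\mu_x-\mu)|_{(x-r,x+r)}+\mu(\{x\})\delta_{x+r}.
\]
As $r\downarrow0$, $\hat\nu_r\to0$ locally uniformly on $\C\setminus\{x\}$. Let $q_r$ be the jet of $\hat\nu_r$ on $E\setminus\{x\}$ and the zero jet at $x$. For small $r$ take $\phi_k=\phi_{k-1}+\hat\nu_r-\Lambda q_r$, omitting the last term when $k=1$. This is a Pick function whose measure is $\mu_x$ near $x$.

In either case $\phi_k-\phi_{k-1}$ can be made as small as we please on a given compact subset of $\Pi$. We can also arrange, for every node $y$ visited before step $k$, that
\[
|\phi_k(z)-\phi_{k-1}(z)|\le2^{-k}|z-y|^{l_{k-1}(y)-1}\qquad(z\in\Gamma_k(y));
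\]
when $y=x$ this uses (1) and (3) of Lemma \ref{large}. So we may suppose that $\phi_k$ converges to some $\phi\in\Pick$ in a given neighbourhood of $\phi_0$. Given $y,n,K$, choose $k\ge K$ with $l_k(y)\ge n+2$. Then both $\phi-\phi_k$ and $\phi_k-\psi_y$ are $O(|z-y|^{n+1})$ on $\Gamma_K(y)$.
\end{proof}

\section{Approximate and exact solutions at one node}\label{local}

Fix a nondegenerate family $T$ and a node, which we take to be $0$. Nothing is assumed about the behaviour of $T$ near $0$. In this section ``free'' means free at $0$.

We work with the normal form \eqref{normal}. Let $d=1$ if $a_0^{-1}\ne0$ and $d=0$ otherwise, and put $S_{n+2d}=-1/(F_{0,n}+\ii)$. For small $\eps$ and $z$ near $0$, either of the inequalities
\[
|T(z,w)-F_{0,n}(z)|\le\eps|z|^n,\qquad |s(z,w)-S_{n+2d}(z)|\le\eps|z|^{n+2d}
\]
makes $|T+\ii|$ comparable to $|z|^{-d}$. It therefore implies the other, with $\eps$ multiplied by a constant. For finite $n$ with $2d\le n\le n_0+2d$, which we call the {\em admissible orders}, put
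\[
e_{n,K}(\phi)=\limsup_{\Gamma_K\ni z\to0}\frac{|s[\phi](z)-S_n(z)|}{|z|^n}.
\]
Thus $T[\phi]$ satisfies \eqref{cond} at $0$ if and only if all $e_{n,K}(\phi)$ vanish. By Lemma \ref{defect}, the defects at $0$ vanish if and only if $\inf_\phi e_{n,K}(\phi)=0$ for all $n,K$.

Since $S_{n+1}-S_n=O(z^{n+1})$, the number $e_{n,K}(\phi)$ is non-decreasing in both $n$ and $K$. By \eqref{diff} it is unaltered when $\phi$ is changed by $O(z^{n+2})$.

Consider the hypothesis
\begin{itemize}
\item[(H)] for each $\phi\in\hP$ there is a free $\psi$ such that $e_{n,K}(\psi)\le(2K+2)e_{n,K}(\phi)$ for all $n,K$.
\end{itemize}

\begin{theorem}\label{exact}
If {\rm(H)} holds and the defects of $T$ at $0$ vanish, then there is a free $\psi$ such that $T[\psi]$ satisfies \eqref{cond} at $0$.
\end{theorem}

Replacing $T(z,w)$ by $T(z,R(w))$, for an automorphism $R$, affects neither this statement nor the property of being a reducing node. We call this a {\em change of parameter}. We first show how (H) arises.

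\begin{lemma}\label{slow}
Let $L_1,L_2,\dots$ be functions with values in $[0,\infty]$, each defined near $0$ in some $\Gamma_K$ and tending to $\infty$ at $0$. There is $\gamma\in\Pick$ such that $\gamma=o(|z|L_i)$ for each $i$, $|\gamma|\le K\im\gamma$ on every $\Gamma_K$, and $\phi+\gamma$ is free whenever $\phi\in\Pick$ is $O(z)$.
\end{lemma}
\begin{proof}
Choose $t_j>0$ with $t_{j+1}\le t_j/2$ such that $L_i(z)\ge j^2$ when $i\le j$ and $|z|\le t_j$. Put
\[
\gamma(z)=\sum_{j\ge1}\frac{z}{1-\ii z/t_j}.
\]
The $j$th term has modulus at most $\min(|z|,t_j)$, so $|\gamma(z)|\le(j+2)|z|$ when $t_{j+1}<|z|\le t_j$. Its negative reciprocal is $-1/z+\ii/t_j$, so the sine of its argument is at least $\im z/|z|$. This proves the first two assertions. The third holds because $\gamma\to0$ and $\im\gamma(\ii y)/y\to\infty$.
\end{proof}

\begin{lemma}\label{H}
If $0$ is not a reducing node for $T$, then {\rm(H)} holds.
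\end{lemma}
\begin{proof}
We may assume that $\phi$ is not free and, after a change of parameter, that $\phi=O(z)$. Apply Definition \ref{defred} with $R(w)=-1/w$. For each $n$, $K$ and rational $\eps>0$ we obtain points $w_z\in\hPi$, for $z\in\Gamma_K$ near $0$, such that
\[
|s(z,w_z)-S_n(z)|\le\eps|z|^n,\qquad |w_z/z|\to\infty .
\]
Choose $\gamma$ by Lemma \ref{slow} so that $|\gamma|\le|w_z-\phi|$ near $0$ for each of these countably many choices. Put $\Phi=\phi+D$. On $\Gamma_K$ we have $|\gamma|\le K|\Phi+\gamma|$, whence $|\Phi|+|\gamma|\le(2K+1)|\Phi+\gamma|$. Therefore, near $0$,
\begin{align*}
|s[\phi+\gamma]-s[\phi]|&\le(2K+1)\frac{|B|}{|\Phi|}\cdot\frac{|w_z-\phi|}{|\Phi|+|w_z-\phi|}\\
&\le(2K+1)\,|s(z,w_z)-s[\phi]|,
\end{align*}
where the second fraction is $1$ if $w_z=\infty$. Since $\eps$ is arbitrary, $\psi=\phi+\gamma$ is as required.
\end{proof}

To prove Theorem \ref{exact} we shall join two approximate solutions, following one away from $0$ and the other near $0$, without creating a large error in between. This is possible once they agree at enough points. The next two lemmas make them agree.

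\begin{lemma}\label{bump}
Let $\phi$ be free, $j\ge0$ even and $N\ge j+2$. Let $\xi\in\Gamma_K$ and $\lambda>0$ run through sequences along which $\xi\to0$ and $\lambda|\xi|^{1-j}\to0$. Then eventually there are functions $v^\pm=O(z^N)$ such that $\phi+v^\pm\in\Pick$ and
\begin{align}
|v^\pm(z)|&\le C_K\lambda\,\omega_j(|z/\xi|)+o(1)|z|^N\qquad(z\in\Gamma_K),\label{bump1}\\
v^\pm(\xi)&=\lambda(\xi/|\xi|)^j\,(\ii\mp1+o(1)).\label{bump2}
\end{align}
Here $C_K$ depends only on $K$, and $o(1)$ refers to the sequences and is uniform in $z$.
\end{lemma}
\begin{proof}
The function
\[
g(z)=\frac{-4\im\xi}{z-|\xi|^2/z\pm2\im\xi}
\]
belongs to $\Pick$, vanishes at $0$ and $\infty$, and equals $\ii\mp1$ at $\xi$. Its measure has total mass $4\im\xi$ and is carried by two points with moduli between $|\xi|/3$ and $3|\xi|$. Hence $|g(z)|\le C_K\omega_0(|z/\xi|)$ on $\Gamma_K$, and $u=\lambda(z/|\xi|)^jg$ satisfies \eqref{bump1} and \eqref{bump2}.

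Since $j$ is even, $u=\hat\nu+p$, where $\nu\ge0$ is carried by the same two points and $p$ is a real polynomial of degree less than $j$ with coefficients $O(\lambda|\xi|^{1-j})$. Apply Lemma \ref{small} with $E=\{0\}$ and put $v=\hat\nu+\Lambda p$. Eventually $\phi+v\in\Pick$. On $\Gamma_K$ we have $v-u=O(\lambda|\xi|^{1-j}|z|^N)$, so $v$ also satisfies both relations.

Now $\phi+v$ is free, and $v=cz^{j+1}+\cdots$ is real analytic at $0$ with $|c|\le4\lambda|\xi|^{-j-1}$. With $\xi$ and $\lambda$ fixed, cancel the coefficients of orders $j+1,\dots,N-1$ in turn by Lemma \ref{large}. By (1) and (3) of that lemma, the total correction can be made at most $5K\lambda|z/\xi|^{j+1}$ on $\Gamma_K$, and as small as we please on the part of $\Gamma_K$ where $|z|\ge|\xi|$. Both relations persist, with a larger $C_K$.
\end{proof}

For the rest of the section we assume that
\begin{equation}\label{noatom}
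zD(z)\to0\qquad(z\to0).
\end{equation}
This is no restriction, since the change of parameter $w\mapsto-1/w$ replaces $D$ by $-1/D$.

\begin{lemma}\label{cross}
There is a constant $C$, depending only on $K$, with the following property. Let $N\ge n+3$, let $\phi_0,\phi_1$ be free, and suppose that
\begin{equation}\label{hyp}
e_{n,K}(\infty)>\eta,\qquad e_{n,K}(\phi_i)<\eps\le\eta/C\quad(i=0,1).
\end{equation}
Then there is a sequence of triples $(\xi,v_0,v_1)$, with $\xi\to0$ in $\Gamma_K$ and $v_i\to0$ locally uniformly on $\Pi$, such that $\phi_i+v_i\in\Pick$, $v_i=O(z^N)$, the functions $\phi_0+v_0$ and $\phi_1+v_1$ agree at $\xi$, and
\[
|s[\phi_i+v_i]-s[\phi_i]|\le C\eps|z|^n\quad\text{on }\Gamma_K .
\]
\end{lemma}
\begin{proof}
Put $\Phi_i=\phi_i+D$ and
\[
G(z)=\frac{|B(z)|}{|z|^n\min_i|\Phi_i(z)|^2}\le\frac1{|z|^n\im D(z)}=O(|z|^{-n-1}).
\]
Let $j$ be the least even non-negative integer for which $G(z)|z|^{j+1}$ is bounded on $\Gamma_K$. Then $j\le n+1$, so $N\ge j+2$.

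There are points $\zeta\to0$ in $\Gamma_K$ with $G(\zeta)|\zeta|^{j-1}\to\infty$. For $j\ge2$ this follows from minimality. For $j=0$, choose $\zeta$ with $|s[\infty](\zeta)-S_n(\zeta)|>\eta|\zeta|^n$. As $|s[\infty]-s[\phi_i]|=|B/\Phi_i|$, we eventually have
\begin{equation}\label{good}
G(\zeta)|\Phi_i(\zeta)|\ge\eta/2\qquad(i=0,1),
\end{equation}
while $\zeta\Phi_i(\zeta)\to0$ by \eqref{freemu} and \eqref{noatom}.

For each $\zeta$ choose $\xi\in\Gamma_K$ at which the bounded function $G(z)\omega_j(|z/\zeta|)$ attains at least half its supremum over $\Gamma_K$. Then
\begin{equation}\label{peak}
G(\xi)\,\omega_j(|\xi/\zeta|)\ge\tfrac12G(\zeta),\qquad
G(z)\,\omega_j(|z/\xi|)\le2G(\xi)\quad(z\in\Gamma_K).
\end{equation}
The first inequality shows that $G(\xi)|\xi|^{j-1}\to\infty$, and hence that $\xi\to0$.

We claim that eventually
\begin{equation}\label{room}
G(\xi)|\Phi_i(z)|\ge\tfrac14c_K^2\,\eta\,\omega_j(|z/\xi|)\qquad(z\in\Gamma_K,\ i=0,1).
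\end{equation}
For $j=0$, apply \eqref{SP} from $\zeta$ to $\xi$ and from $\xi$ to $z$, and use \eqref{good} and \eqref{peak}. For $j\ge2$ we have
\[
\frac{\omega_j(|z/\xi|)}{G(\xi)}\le\frac{|z|}{G(\xi)|\xi|^{j-1}}=o(1)|z|,
\]
whereas $|\Phi_i(z)/z|$ is bounded away from zero. This proves the claim.

Put $a=G(\xi)|\phi_1(\xi)-\phi_0(\xi)|$ and $b=G(\xi)\min_i|\Phi_i(\xi)|$. By \eqref{diff} and \eqref{hyp}, eventually $ab/(a+b)\le2\eps$. By \eqref{room}, $b\ge4\eps$ if $C$ is large. Hence $a\le4\eps$.

Apply Lemma \ref{bump} to $\phi_0$ and to $\phi_1$ with $\lambda=8\eps/G(\xi)$, obtaining $v_0^\pm$ and $v_1^\pm$. By \eqref{bump2}, the convex hull of the four numbers $v_1^\pm(\xi)$, $-v_0^\pm(\xi)$ eventually contains the closed disc of radius $\lambda/2$ about $0$. It therefore contains $\phi_0(\xi)-\phi_1(\xi)$. So we may choose $v_i$ in the convex hull of $0,v_i^+,v_i^-$ in such a way that $\phi_0+v_0$ and $\phi_1+v_1$ agree at $\xi$. These are Pick functions, and $v_i$ satisfies \eqref{bump1}. Thus $v_i\to0$ pointwise on $\Gamma_K$, and by normality locally uniformly on $\Pi$.

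If $C$ is large, \eqref{bump1} and \eqref{room} eventually give $|v_i|\le\frac12|\Phi_i|$ on $\Gamma_K$. Then \eqref{diff} and \eqref{peak} yield
\[
|s[\phi_i+v_i]-s[\phi_i]|\le2G|v_i|\,|z|^n\le(32C_K\eps+o(1))|z|^n .\qedhere
\]
\end{proof}

\begin{lemma}\label{splice}
Let $K\ge3$ and $N\ge n+3$. There is a constant $C$, depending only on $K$ and $N$, such that whenever free functions $\phi_0,\phi_1$ satisfy \eqref{hyp} with this $C$, there is $\phi\in\Pick$ with
\[
\phi-\phi_1=O(z^N),\qquad |s[\phi]-s[\phi_0]|\le C\eps|z|^n\quad\text{on }\Gamma_{K-1}.
\]
\end{lemma}
As always, the first relation is asserted in every cone.
\begin{proof}
Let $\theta=\arcsin(1/(K+1))$, $L=\lceil\pi/\theta\rceil$ and $M=2NL$. Fix $r\le1$ such that $|s[\phi_0]-s[\phi_1]|\le2\eps|z|^n$ when $z\in\Gamma_K$ and $|z|\le r$.

{\em Common values.} Apply Lemma \ref{cross} $M$ times; its hypotheses are preserved at each application. By Hurwitz's theorem, each application can be made to move the points of agreement already obtained as little as we please. (If the two functions become identical, stop and choose the points at will.) We obtain $\psi_i=\phi_i+O(z^N)$ in $\Pick$ such that
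\begin{equation}\label{moved}
|s[\psi_i]-s[\phi_i]|\le C\eps|z|^n\quad\text{on }\Gamma_K,
\end{equation}
and $\psi_0=\psi_1$ at distinct points $\xi_1,\dots,\xi_M\in\Gamma_{K+1}$, which may be taken arbitrarily near $0$.

{\em A rational cut-off.} Let $b_m(z)=(z-\xi_m)/(z-\bar\xi_m)$ and $\mathcal B=\prod_m b_m$. Note that $b_m(0)=\exp(2\ii\arg\xi_m)$. At least half of the $\xi_m$ lie in one closed quadrant, and from these we form $N$ disjoint groups of $L$ points. In each group the values at $0$ of the partial products of the $b_m$, beginning with the empty product, go at least once round the unit circle in steps of at most $\pi$. Some convex combination of these partial products therefore vanishes at $0$.

The product of the $N$ combinations is a convex combination $\beta=\sum_l\tau_l\mathcal B_l$ of subproducts $\mathcal B_l$ of $\mathcal B$. Put
\[
\chi(z)=\beta(z)\overline{\beta(\bar z)}=\Big(\sum_l\tau_l\mathcal B_l(z)\Big)\Big(\sum_l\frac{\tau_l}{\mathcal B_l(z)}\Big).
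\]
Then $\chi=O(z^{2N})$, and $\chi\mathcal B$ is analytic with modulus at most $1$ on $\Pi$. We take the $\xi_m$ so small that $|\xi_m|\le r/2$ and $|1-\chi(z)|\le\eps r^n$ for $|z|\ge r$.

{\em The new function.} Let $V_i=-1/(\psi_i+D)$ and $V=V_1+\chi(V_0-V_1)$. This is analytic on $\Pi$, because $V_0=V_1$ at each $\xi_m$. We claim that $\phi=-1/V-D$ belongs to $\hP$. Equivalently, we claim that
\begin{equation}\label{disc}
|1+(D+\ii)V|\le|1+(D-\ii)V|\quad\text{on }\Pi.
\end{equation}
For each $z$ this inequality describes the closed disc $\{-1/(w+D(z)):w\in\hPi\}$. The disc contains $V_0(z)$ and $V_1(z)$, and the right side of \eqref{disc} does not vanish on it.

Let $\Omega$ be an open disc that contains the $\xi_m$ and has closure in $\Pi$. Form $\chi_\Omega$ as we formed $\chi$, with the same weights $\tau_l$, but from Blaschke factors of $\Omega$. On $\partial\Omega$ we have $0\le\chi_\Omega\le1$. By convexity, $V^t=V_1+t\chi_\Omega(V_0-V_1)$ satisfies \eqref{disc} on $\partial\Omega$ for $0\le t\le1$. Hence the number of zeros of $1+(D-\ii)V^t$ in $\Omega$ does not depend on $t$, and it is zero at $t=0$. By the maximum principle, $V^1$ satisfies \eqref{disc} in $\Omega$. Let $\Omega$ increase to $\Pi$, normalizing the Blaschke factors so that they converge to the $b_m$. This proves \eqref{disc}.

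{\em The estimates.} By \eqref{SP}, $V_0$, $V_1$ and $1/V_1$ are $O(1/|z|)$. Thus $V-V_1=O(z^{2N-1})$ and
\[
\phi-\psi_1=\frac{V-V_1}{VV_1}=O(z^{2N-3})=O(z^N).
\]
Put $h=s[\psi_0]-s[\psi_1]$. Since $s[\phi]=A+BV$, we have
\[
s[\phi]-s[\psi_0]=(\chi-1)h .
\]
As $|h|\le1$, this has modulus at most $\eps|z|^n$ for $|z|\ge r$.

For $z\in\Gamma_K$ with $|z|\le r$ we have $|h|\le C\eps|z|^n$. Choose a real $K'\in[K-1,K]$ such that both edges of $\Gamma_{K'}$ make with every $\xi_m$ an angle bounded below in terms of $K$ and $M$. Then $|\mathcal B|$ is bounded below, in terms of $K$ and $M$, on the boundary of the sector $\Gamma_{K'}\cap\{|z|\le r\}$. The function $h/(z^n\mathcal B)$ is bounded and analytic in this sector, so the maximum principle gives $|\chi h|\le|h/\mathcal B|\le C\eps|z|^n$ there. Together with \eqref{moved}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
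By (H) it suffices to find any $\phi\in\hP$ for which all $e_{n,K}(\phi)$ vanish. Suppose that $\phi=\infty$ does not serve. Let $n(k)$ be the largest admissible order not exceeding $k$. There are then $\eta>0$ and $k_0\ge3$ such that $e_{n(k),k}(\infty)>\eta$ for all $k\ge k_0$.

Let $C(k)$ be the constant of Lemma \ref{splice} for $K=k$ and $N=k+3$. Choose $\eps_k\downarrow0$ with $C(k)\eps_k\le\min(\eta,2^{-k})$. By the hypotheses there are free functions $\psi_k$ with $e_{n(k),k}(\psi_k)<\eps_k$.

Put $\phi_{k_0}=\psi_{k_0}$. Given a free $\phi_k$ with $e_{n(k),k}(\phi_k)<\eps_k$, apply Lemma \ref{splice} to $\phi_k$ and $\psi_{k+1}$. We obtain $\phi_{k+1}=\psi_{k+1}+O(z^{k+3})$. This function is free, satisfies $e_{n(k+1),k+1}(\phi_{k+1})<\eps_{k+1}$, and
\[
|s[\phi_{k+1}]-s[\phi_k]|\le2^{-k}|z|^{n(k)}\quad\text{on }\Gamma_{k-1}.
\]
Any cluster point $\phi$ of $(\phi_k)$ therefore satisfies $e_{n(k),k-1}(\phi)\le\eps_k+2^{1-k}$ for all $k\ge k_0$. By monotonicity all $e_{n,K}(\phi)$ vanish.
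\end{proof}

\section{A criterion for the problem on a countable set}\label{crit}

\begin{proof}[Proof of Theorem \ref{main}]
Every solution lies in $\F(T)$, by Proposition \ref{stops}. If there is one, the defects vanish by Lemma \ref{defect}.

Suppose conversely that the defects vanish. If $T$ is degenerate, Lemma \ref{defect} shows that the single member of $\F(T)$ is a solution, and there is no other.

If $T$ is nondegenerate, it has no reducing node. By Lemma \ref{H} and Theorem \ref{exact}, for each $x\in X$ there is $\psi_x$, free at $x$, such that $T[\psi_x]$ satisfies \eqref{cond} at $x$. Theorem \ref{glue} provides a dense set of $\phi\in\hP$ such that every $\phi-\psi_x$ vanishes to infinite order at $x$. By \eqref{diff}, so does $s[\phi]-s[\psi_x]$. Hence each such $T[\phi]$ is a solution, and the solutions are dense in the infinite compact set $\F(T)$.
\end{proof}

In particular, once the reductions have been made, the nodes no longer interact.

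\begin{corollary}
Let $T$ be a terminal family. Problem $\Prob$ is solvable if and only if each one of the conditions \eqref{cond}, taken by itself, is satisfied by some member of $\F(T)$.
\end{corollary}

\begin{corollary}\label{BR}
If $a_x^{-1}=0$ and $\im a_x^0>0$ for every $x\in X$, then the solutions of Problem $\Prob$ are dense in $\Pick$, whatever the remaining coefficients may be.
\end{corollary}
\begin{proof}
By \cite[Theorem 4.1]{ALY}, any polynomial whose value at $x$ lies in $\Pi$ is a Taylor polynomial of a Pick function analytic at $x$. Such a function is free at $x$. Using its values in Definition \ref{defred} and Lemma \ref{defect}, we see that $T_0$ is terminal and that its defects vanish.
\end{proof}

\begin{remark}\label{onenode}
Let $X=\{0\}$ and let the order $n$ be finite. A pole is removed by a reduction with $R(w)=w$ and $\kappa=-a^{-1}$. If $n\ge1$, $a^0$ is real and $a^1>0$, then $R(w)=a^0-1/w$ gives $\kappa=1/a^1$, and the reduction substitutes
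\[
a^0+\frac1{\frac1{a^1z}-w}
\]
for $w$. This is the augmentation of \cite[Definition 2.1]{ALY}. By \cite[Corollary 3.4]{ALY} it can be repeated exactly $k$ times, where $k$ is the largest integer such that $2k-1\le n$, the numbers $a^0,\dots,a^{2k-1}$ are real and $H_k(a)>0$.

There remains a series $g_0+g_1z+\cdots$ of order $n-2k$, which is empty if that order is $-1$. If it is empty, or has order $0$ with $g_0$ real, or has $\im g_0>0$, then the family is terminal and its defects vanish. Otherwise there is a further reduction with $\kappa=\infty$, and the defects of the resulting degenerate family vanish just when the remaining series is a real constant. In each solvable case some solution is meromorphic at $0$. Thus the criterion here is equivalent to that of \cite[Theorem 1.2]{ALY}.
\end{remark}

\section{A relaxation, and the case of almost real data}\label{relax}

Assume that the data are almost real. Let $\Rel$ be the set of $f\in\hP$ such that, for each node $x$ and each finite $m$ with $1\le m\le m_x$,
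\begin{equation}\label{rel}
f(z)=F_{x,2m-1}(z)-c(z-x)^{2m-1}+o(|z-x|^{2m-1})\quad\text{for some }c\ge0 .
\end{equation}
Every solution belongs to $\Rel$.

We use the following theorem of Bolotnikov and Kheifets \cite[Theorem 1.6 and the paragraph before it]{BK}, transferred from the disc to $\Pi$. {\em The set of functions satisfying finitely many of the conditions \eqref{rel} is empty, or is a single function, or is $\F(T)$ for a nondegenerate family $T$ with rational coefficients.} By Lemma \ref{limit}, it follows that $\Rel$ is empty or equal to $\F(T)$ for some family $T$.

The next lemma is classical for finitely many conditions (compare \cite{BD,Geo}); we include a short proof.

\begin{lemma}\label{pick}
$P(Z,w)\ge0$ if and only if some $f\in\Rel$ satisfies $f(z)=w_z$ for all $z\in Z$.
\end{lemma}
\begin{proof}
By compactness we may assume that $X$ and all $m_x$ are finite.

If $f$ exists, the kernel $(f(z)-\overline{f(\zeta)})/(z-\bar\zeta)$ is positive. So is the matrix of its Taylor coefficients of orders less than $m_x$ at the points $x+\ii y$ and of order $0$ at the points of $Z$. Let $y\downarrow0$. By Cauchy's estimates the remainders in \eqref{rel} contribute $o(1)$. The limit is $P(Z,w)$ with the last diagonal entry of each Hankel block lowered by the corresponding $c$. Hence $P(Z,w)\ge0$.

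Conversely, let $P(Z,w)\ge0$, and let
\[
Q(t)=\prod_x(t-x)^{2m_x}\prod_{z\in Z}(t-z)(t-\bar z)
\]
have degree $2k$, which we may assume is positive. The functional $p\mapsto\sum\Res Fp/Q$ is non-negative on non-negative polynomials of degree at most $2k-2$, since each of these is $|q|^2$ on $\R$ for a polynomial $q$. It is therefore a non-negative combination of evaluations at real points and the coefficient of $t^{2k-2}$.

Replace $F$ in this functional by $1/(t_0-t)$, where $t_0\in\R$ and $Q(t_0)\ne0$; or by $t$; or by the germ that is $(t-x)^{2m_x-1}$ at a real zero $x$ of $Q$ and $0$ at the other zeros. By the residue theorem we obtain positive multiples of $p(t_0)$, of the coefficient of $t^{2k-2}$, and of $p(x)$, respectively. Modulo $Q$, only constants give the zero functional. Hence $F$ is, modulo $Q$, a real constant plus a non-negative combination of germs of these three kinds. Discarding those of the third kind leaves the required $f$.
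\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Necessity follows from Lemma \ref{pick}. Assume (1) and (2), with only the sets $\{x+\ii y\}$ tested at nodes of odd order. Then $\Rel=\F(T)$ for some family $T$. Every member of $\Rel$ satisfies \eqref{cond} at the nodes of infinite order. At the nodes of even order the defects of $T$ vanish, by Lemma \ref{pick}, compactness and Lemma \ref{defect}. If $T$ is degenerate, (2) also gives $c=0$ in \eqref{rel} at the nodes of odd order, and the single member of $\Rel$ is a solution.

Let $T$ be nondegenerate. We show that for each node, say $0$, there is a free $\psi$ such that $T[\psi]$ satisfies \eqref{cond} at $0$. If the order $n$ is infinite we take $\psi=\ii$. For finite $n$ we use induction, admitting also the order $-1$, at which the condition is $f=o(1/z)$.

{\em The case $n\ge1$.} We have $a^1>0$, since otherwise \eqref{rel} would force $f\equiv a^0$. By \eqref{rel} and \eqref{atom}, for each $f\in\F(T)$ the function
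\[
g=-\frac1{f-a^0}+\frac1{a^1z}
\]
belongs to $\hP$. The same formula thus turns $T$ into a nondegenerate family $U$. It turns $F=F_{0,n}$ into a function $G$ that is analytic at $0$, and whose expansion of order $n-2$ is almost real. As in \cite[Lemma 2.6]{ALY},
\[
f-F=(g-G)(f-a^0)(F-a^0).
\]
For small $\eps$ and $z$, each of $|f-F|\le\eps|z|^n$ and $|g-G|\le\eps|z|^{n-2}$ makes $|f-a^0|$ comparable to $|z|$, and so implies the other up to a constant factor. The identity also transfers \eqref{rel} from $f$ to $g$ when $n\ge3$. We may therefore replace $(T,F,n)$ by $(U,G,n-2)$.

{\em The case $n=-1$.} For $w\in\Pi$ let $\sigma(w)=\lim_{y\downarrow0}(-\ii y)\,T(\ii y,w)$, which is the mass at $0$ of the measure of $T[w]$. By \eqref{SP} the convergence is locally bounded in $w$. So $\sigma$ is analytic and real, hence constant. It follows that $|T(\ii y,w)|\ge\sigma/y$ for all $w\in\Pi$, and by continuity for all $w\in\hPi$. The one-point test gives $\sigma=0$, and we take $\psi=\ii$.

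{\em The case $n=0$.} Since the defects vanish, the target value has non-negative imaginary part. By Theorem \ref{exact} it suffices to verify (H). Let $\phi$ be not free, and change the parameter so that $\phi=O(z)$. As $y\downarrow0$, $\im D(\ii y)/y$ increases to some $c\in(0,\infty]$.

If $c=\infty$, then $\im D(z)/|z|\to\infty$ in every cone. Lemma \ref{slow} gives $\gamma=o(\im D)$ with $\phi+\gamma$ free, and $s[\phi+\gamma]-s[\phi]\to0$ by \eqref{diff}.

If $c<\infty$, then $\im D(z)/\im z\to c$ by dominated convergence. Since $|B|\le\im D$, the functions $B(yz)/y$ are locally bounded as $y\downarrow0$, and each limit function has modulus at most $c\im z$ on $\Pi$. By reflection each limit function is zero. Hence the diameter $|B|/\im D$ of $s(z,\hPi)$ tends to $0$, and $s[\ii]-s[\phi]\to0$. In both cases (H) holds.

As in the proof of Theorem \ref{main}, Theorem \ref{glue} now shows that the solutions are dense in $\Rel$. In particular the problem is determinate exactly when $\Rel$ is a single function. By Lemma \ref{pick}, this is the stated condition.
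\end{proof}

\begin{example}\label{sharp}
The Pick function
\[
g(z)=\tan\Big(-\frac1z-\frac1{z-1}\Big)
\]
tends to $\ii$ faster than any power at $0$ and at $1$, and it vanishes at $\infty$. Its measure is $\sum_{y\in Y}c_y\delta_y$, where $Y$ is its set of poles. Prescribe
\[
f(z)=\frac{z-y}{c_y}+o(z-y)\ \text{ at }y\in Y,\qquad f(z)=\ii+o(z)\ \text{ at }0,
\]
and $f(z)=-1/(1+\ii)+o(1)$ at $1$. These data are almost real except for the coefficient $a_0^1=0$. Forming $P$ and $\Rel$ without that coefficient, we find
\[
\Rel=\{-1/(g+\phi):\phi\in\hP\}.
\]
The full condition at any one node is met by $\phi=0$ or by $\phi=1$, so both conditions of Theorem \ref{real} hold. There is nevertheless no solution. The condition at $0$ requires $\phi=o(z)$, which forces $\phi\equiv0$, while the condition at $1$ requires $\phi\to1$. In the recursion, $0$ becomes a reducing node only after infinitely many reductions at points of $Y$.
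\end{example}

\section{Conclusion}\label{concl}

Several ingredients of the argument are old. The single reduction is that of Julia \cite{Ju} and Nevanlinna \cite{Nev}, as used in \cite{ALY}. Lemma \ref{limit} is the limit point and limit circle argument of Weyl and Nevanlinna, and the recursion stops for the same reason as the Cantor-Bendixson derivation. The points $\xi$ in Lemma \ref{cross} are a variant of P\'olya peaks \cite{DS}. The passage through a relaxed problem in Section \ref{relax} follows \cite{Sar,BK,ALY}.

With finitely many conditions, as in \cite{ALY,Bol,BK}, the coefficients of the linear fractional map are rational. Each remaining condition then becomes a polynomial expansion for the parameter. When nodes accumulate at a node, the coefficients need have no expansion there, and new obstructions can appear after infinitely many reductions. Definition \ref{defred} and Theorem \ref{exact} are designed for this situation, and use no regularity of the family at the node.

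The proof of Theorem \ref{main} never uses the particular form of $T_0$. Starting from any family $T_0$, it decides whether Problem $\Prob$ has a solution in $\F(T_0)$. One may therefore add a finite or infinite Nevanlinna-Pick problem at points of $\Pi$, by starting from Nevanlinna's parametrization of its solutions.

For general complex data the criterion is a procedure, not a closed formula. We have described the closure of the solution set rather than the set itself, and, unlike \cite{BCP,Nic,CGP}, we have not sought solutions that correspond to Blaschke products.

\end{document}
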